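\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\renewcommand{\theenumi}{\roman{enumi}}
\def\CC{\mathbb{C}}\def\ZZ{\mathbb{Z}}\def\QQ{\mathbb{Q}}
\def\Zb{\overline{\ZZ}}\def\Ql{\overline{\QQ}_\ell}\def\Fl{\overline{\mathbb{F}}_\ell}
\def\Hh{\mathcal{H}}\def\Ii{\mathcal{I}}\def\SI{\mathcal{SI}}\def\Dd{\mathcal{D}}
\def\Rr{\mathcal{R}}\def\Kk{\mathcal{K}}
\def\fZ{\mathfrak{Z}}\def\fw{\mathfrak{w}}\def\fB{\mathfrak{B}}\def\fg{\mathfrak{g}}
\def\bp{\mathbf{p}}\def\bc{\mathbf{c}}\def\br{\mathbf{r}}
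\def\Th{\Theta}\def\tTh{\widetilde{\Theta}}\def\Ga{\Gamma}\def\La{\Lambda}
\def\ta{\tilde\alpha}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\SL}{SL}\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SO}{SO}\DeclareMathOperator{\Oo}{O}\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\Irr}{Irr}\DeclareMathOperator{\Rep}{Rep}\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ind}{ind}\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\vol}{vol}\DeclareMathOperator{\Wild}{Wild}

\title{The wild local Langlands correspondence for $2$-adic classical groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{22E50; 11F70}

\begin{document}

\begin{abstract}
We determine the blocks of the category of smooth $\Zb[1/2]$-representations of a quasi-split unitary, symplectic or orthogonal group over a finite extension of $\QQ_2$. They are in bijection with extended wild Langlands parameters, compatibly with the local Langlands correspondence. Kurinczuk, Skodlerack and Stevens conjectured such a bijection in odd residual characteristic. In residual characteristic two their formulation needs a correction: the restriction of a parameter to wild inertia must be supplemented by finitely many determinants. The proof uses no types for classical groups. It starts from a criterion, valid in every residual characteristic $p$, for an idempotent of the Bernstein centre to be integral away from $p$.
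\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}
Let $G$ be a classical group over a $p$-adic field. When $p$ is odd, each irreducible representation of $G$ contains a semisimple character of a compact open pro-$p$ subgroup, and Kurinczuk, Skodlerack and Stevens \cite{KSS} classified these characters, up to intertwining, by their \emph{endo-parameters}. They also conjectured a \emph{wild local Langlands correspondence}: for quasi-split $G$, endo-parameters should match the restrictions to wild inertia of extended Langlands parameters. The model is the ramification theorem of Bushnell and Henniart for general linear groups \cite[6.1]{BH}, which has an analogue for cuspidal representations of symplectic groups \cite{BHS}.

Endo-parameters have since acquired an intrinsic meaning. By work of Helm, Kurinczuk, Skodlerack and Stevens \cite{HKSS}, they index the blocks of the category of smooth representations of $G$ over $\Zb[1/p]$. The conjecture therefore predicts which representations can be joined by a chain of deformations and of congruences modulo primes $\ell\ne p$.

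\subsection{}
In this form the question makes sense for $p=2$, where there is no theory of self-dual semisimple characters. For $p=2$ the blocks are known for inner forms of general linear groups \cite{HKSS}, and have been studied in depth zero \cite{DL}. The parametrization of blocks of tame groups by Dat and Fintzen \cite{DF} requires $p$ to be odd. Types for the complex Bernstein components of all reductive groups have recently been constructed \cite{Nie}, but this does not by itself relate them to congruences or to Langlands parameters. The work of Fargues and Scholze \cite{FS} attaches a direct factor of the category to each connected component of the moduli space of parameters of \cite{DHKM}; see the discussion in \cite[\S1]{DF}, and \cite{SW} for the comparison with the classical correspondence. These factors do not see the component group, and are not expected to be indecomposable.

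In this article we determine the blocks of quasi-split classical groups for $p=2$, and establish the wild local Langlands correspondence for them.

\subsection{}
Let $F_0$ be a finite extension of $\QQ_2$, let $F/F_0$ be an extension of degree at most two, and let $P$ be the wild inertia subgroup of the Weil group $W_F$. Let $G$ be a quasi-split group
\[
\U(V),\qquad \Sp(V),\qquad \SO(V)\ \ (\dim V\text{ odd}),\qquad \Oo(V)\ \ (\dim V\text{ even}),
\]
with $F\neq F_0$ exactly in the first case. Wildly ramified groups are allowed. The local Langlands correspondence \cite{Ar,Mok} attaches to $\pi\in\Irr(G)$ a representation $\phi$ of $W_F\times\SL_2(\CC)$ and a character $\chi$ of a component group. By Clifford theory,
\[
\phi=\bigoplus_o\phi_o,\qquad \phi_o=\Ind_{E}^{F}(\ta\otimes\tau_o),
\]
where $o$ runs over the $W_F$-orbits of irreducible representations of $P$, the field $E$ and the representation $\ta$ depend only on $o$, and $\tau_o$ is tamely ramified. When $o$ is self-dual (conjugate self-dual if $F\ne F_0$), we can normalize $\ta$ so that $\tau_o$ is orthogonal, symplectic or conjugate-orthogonal, according to $o$. The \emph{extended wild parameter} $\omega(\pi)$ consists of:
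\begin{enumerate}
\item the restriction of $\phi$ to $P$;
\item the unramified quadratic characters $\delta_o=\det\tau_o$, for the orbits $o$ of orthogonal type;
\item the signs $\chi_o$, for self-dual $o$, where $\chi_o$ is the value of $\chi$ on the element which is $-1$ on $\phi_o$ and $1$ elsewhere.
\end{enumerate}
Write $\Wild(G)$ for the set of these. Our main result is the following.

\begin{theorem*}[Theorem~\ref{thm:main}]
Two irreducible complex representations $\pi,\pi'$ of $G$ lie in the same $\Zb[1/2]$-block if and only if $\omega(\pi)=\omega(\pi')$. Thus the block decomposition has the form
\[
\Rep_{\Zb[1/2]}(G)=\prod_{\omega\in\Wild(G)}\Rep_{\Zb[1/2]}(\omega).
\]
\end{theorem*}

In particular every irreducible $\Fl$-representation of $G$, for $\ell$ odd, has an extended wild parameter, compatibly with reduction modulo $\ell$ and with parabolic induction (Corollary~\ref{cor:coeff}). For even special orthogonal groups we obtain the blocks up to conjugation by $\Oo(V)$ (Remark~\ref{rem:SO}).

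\subsection{}
The data (i) and (iii) are those of the conjecture in \cite{KSS}. The data (ii) are special to $p=2$ and cannot be omitted. For example, the two simple supercuspidal representations of $\SO_3(\QQ_2)$ have parameters which are irreducible on $P$ and differ by the unramified quadratic character. They have the same data (i) and (iii), and lie in different blocks.

The set $\Wild(G)$ is described explicitly in Lemma~\ref{lem:kernel}. The triples $(\dim\tau_o,\delta_o,\chi_o)$ behave like the dimension, discriminant and Hasse invariant of a form, and replace the Witt types of \cite{KSS}. Each has an anisotropic kernel, and a block consists entirely of cuspidal representations exactly when its parameter is anisotropic (Corollary~\ref{cor:count}).

\subsection{}
In place of characters of pro-$p$ subgroups, we use the restriction of invariant distributions to the set of pro-$p$ elements. Write $\bc$ and $\bp$ for the operators on the cocentre of the Hecke algebra which cut a function off to the compact elements and to the pro-$p$ elements. The following holds for all $p$.

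\begin{theorem*}[Part of Theorem~\ref{thm:criterion}]
For a connected reductive group with compact centre over a finite extension of $\QQ_p$, an idempotent $e$ of the Bernstein centre is defined over $\Zb[1/p]$ if and only if $\bp\,e\,\bc=\bc\,e\,\bp$ on the cocentre.
\end{theorem*}

For finite groups the two implications correspond to Brauer's second main theorem and to Osima's criterion \cite{Os}; see \cite{Ro} for blocks relative to a set of primes. Our proof combines the counting arguments familiar from that theory with theorems of Dat \cite{Dat} and of Bartels and L\"uck \cite{BL}.

\subsection{}
The condition in the criterion passes through endoscopic transfer. Starting from twisted general linear groups, we deduce that the data (i) and (ii) are constant on blocks. For the signs (iii) we restrict to a subgroup of corank one. The root numbers in the local Gan--Gross--Prasad theorem are not constant on blocks, but their non-constant parts cancel when the signs for the two groups are multiplied, and this allows an induction on $\dim V$. Symplectic groups are then reached by the theta correspondence. This occupies Section~\ref{sec:sep}.

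For the converse we must link representations. In Section~\ref{sec:cong} we use Vign\'eras' classification of modular representations of general linear groups to find linear relations between stable characters on the elliptic pro-$2$ elements. In Section~\ref{sec:cusp} we transfer these relations to $G$ and compare them with M\oe glin's description of cuspidal representations. The use of primes dividing $q+1$ at this point is modelled on the depth zero arguments of Dat and Lanard \cite{DL}.

We use the endoscopic classification of \cite{Ar,Mok} throughout; see \cite{AGIKMS,HD} for the results on which it was originally conditional.

\section{Notation}

Let $F_0$ be a finite extension of $\QQ_p$ and put $R=\Zb[1/p]\subset\CC$. For each prime $\ell\ne p$ we fix an isomorphism $\CC\simeq\Ql$. Representations are smooth, and complex unless we say otherwise. From Section~\ref{sec:wild} onwards, $p=2$.

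Let $\Ga$ be the group of $F_0$-points of a reductive group with at most two components, and $\Ga^\circ$ that of the identity component. We use a Haar measure giving volume $1$ to some open pro-$p$ subgroup. We write $\Hh(\Ga)$ for the Hecke algebra, $\Hh_R(\Ga)$ for its $R$-valued functions, $e_K$ for the idempotent of a compact open subgroup $K$, and $\fZ(\Ga)$ for the Bernstein centre. The idempotents of $\fZ(\Ga)$ are the projectors $e_B$ onto unions $B\subseteq\Irr(\Ga)$ of Bernstein components. For $\Oo(V)$ the Levi subgroups are the groups $\prod\GL_{n_i}\times\Oo(V_0)$, and a representation is cuspidal if its restriction to $\SO(V)$ is cuspidal and $V$ is not a hyperbolic plane.

An element of $\fZ(\Ga)$ is \emph{integral} if it preserves $\Hh_R(\Ga)$, and \emph{$\ell$-integral} if it preserves the $\Zb_\ell$-valued functions. The integral elements form the centre of the category $\Rep_R(\Ga)$. A \emph{block} is a set $B$ such that $e_B$ is a primitive idempotent of this ring. Two irreducible representations are \emph{linked} if every integral idempotent takes the same value on both.

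\section{Central idempotents and pro-$p$ elements}\label{sec:idem}

\subsection{Cocentres}
A compact element $g\in\Ga$ is uniquely a commuting product of a pro-$p$ element and of elements $g_\ell$ of finite $\ell$-power order, for $\ell\ne p$, all lying in the closure of $\langle g\rangle$. We call $g$ \emph{$\ell$-regular} if it is compact and $g_\ell=1$. In a faithful linear representation, $g$ is compact if and only if its eigenvalues are units, and the order of $g_\ell$ is then read off from their residues. Hence the sets of compact, $\ell$-regular and pro-$p$ elements are open and closed, and the orders of the $g_\ell$ are bounded independently of $g$ and $\ell$. Let $\bc$, $\br_\ell$ and $\bp$ denote multiplication by the characteristic functions of these three sets. Then $\bp$ is the product of $\bc$ and finitely many $\br_\ell$.

The $R$-valued functions supported on compact elements are spanned by the functions $g*e_K$, with $g$ compact and $K\subseteq\Ga^\circ$ a small open pro-$p$ subgroup normalized by $g$.

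Let $\Ga^1$ be a coset of $\Ga^\circ$ in $\Ga$. The \emph{cocentre} $\Ii(\Ga^1)$ is the quotient of $\Hh(\Ga^1)$ by the functions whose integrals over all strongly regular $\Ga$-conjugacy classes vanish. These are also the functions with trace zero in every irreducible tempered representation of $\Ga$ \cite{Ka,KR}. Every $\Ga$-invariant distribution on $\Ga^\circ$ factors through $\Ii(\Ga^\circ)$ \cite{HC}. The operators above act on $\Ii(\Ga^1)$, and so does $\fZ(\Ga^\circ)^\Ga$.

\begin{definition}
An operator $z$ \emph{respects pro-$p$ elements} if $\bp\,z\,\bc=\bc\,z\,\bp$.
\end{definition}

\subsection{A congruence}

\begin{lemma}\label{lem:cyclic}
Let $\ell\ne p$, let $s\in\Ga$ have finite $\ell$-power order, and let $y\in\Hh(\Ga)$ be $\Zb_\ell$-valued and invariant under conjugation by $s$. Let $\Omega$ be an open, closed and conjugation-invariant set of compact elements. Suppose that all elements of $\Omega$ are $\ell$-regular if $s\neq1$, and that none is if $s=1$. Then $\int_\Omega s*y^{*\ell^n}$ tends to zero $\ell$-adically as $n\to\infty$.
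\end{lemma}

\begin{proof}
Choose $c$ such that $g^{\ell^c}$ is $\ell$-regular for every compact $g$. Let $n\geq c$ and $M=\ell^n$. We have to integrate over $\Ga^M$ the function
\[
(x_1,\dots,x_M)\longmapsto 1_\Omega(sx_1\cdots x_M)\,y(x_1)\cdots y(x_M).
\]
It is invariant under the automorphism $T(x_1,\dots,x_M)=(s^{-1}x_Ms,x_1,\dots,x_{M-1})$. As $T^M$ is conjugation by $s^{-1}$, the order of $T$ is a power of $\ell$. Choose an open pro-$p$ subgroup $K$, normalized by $s$, such that the function is constant on cosets of $K^M$. Up to a power of $p$, the integral is a finite sum over these cosets. Those not fixed by $T'=T^{\ell^{n-c}}$ lie in $T$-orbits of length divisible by $\ell^{n-c}$. It is therefore enough to show that the function vanishes on the cosets fixed by $T'$.

Since $K^M$ is pro-$p$, such a coset contains a fixed point $(x_i)$ of $T'$. This point is fixed by $T^M$, so each $x_i$ commutes with $s$, and the sequence $(x_i)$ is then periodic of period $\ell^{n-c}$. Thus $sx_1\cdots x_M=sw^{\ell^c}$ with $w$ commuting with $s$. This element is either not compact, or compact with $\ell$-part $s$. In neither case does it lie in $\Omega$.
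\end{proof}

\begin{proposition}\label{prop:brauer}
Suppose that $z\in\fZ(\Ga^\circ)^\Ga$ is $\ell$-integral for all $\ell\ne p$ and acts on $\Ii(\Ga^1)$ as an idempotent. Then it respects pro-$p$ elements on $\Ii(\Ga^1)$.
\end{proposition}

\begin{proof}
It suffices to show that $(\bc-\br_\ell)z\br_\ell=0$ and $\br_\ell z(\bc-\br_\ell)=0$ for each $\ell$. Let $f=g*e_K$ as above, with $g\in\Ga^1$, and write $g=su$ with $s=g_\ell$. Put $y=z*u*e_K$. For infinitely many $n$ we have $u^{\ell^n}K=uK$. For these $n$, the function $s*y^{*\ell^n}=z^{\ell^n}*f$ has the same image in $\Ii(\Ga^1)$ as $z*f$. Hence $\int_\Omega z*f=0$ for every $\Omega$ as in Lemma~\ref{lem:cyclic}. Take for $\Omega$ the set of conjugates of a small neighbourhood of a strongly regular compact element $\gamma$. We find that the orbital integral of $z*f$ at $\gamma$ vanishes whenever exactly one of $g$ and $\gamma$ is $\ell$-regular.
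\end{proof}

\subsection{The criterion}
In this subsection we assume that the Lie algebra $\fg$ of $\Ga$ carries a non-degenerate $\Ga$-invariant quadratic form $Q$. This holds for connected groups and for classical groups. The next lemma is a version of Frobenius' theorem on the number of $\ell$-elements of a finite group.

\begin{lemma}\label{lem:frob}
Let $\ell\ne p$. There is a $\Ga$-invariant distribution $\lambda$ on $\Ga^\circ$ such that:
\begin{enumerate}
\item $\lambda$ is a linear combination of orbital integrals at elements of finite $\ell$-power order, in which the coefficient of evaluation at $1$ is a unit of $R$;
\item $\lambda(\vol(K)^{-1}\xi)\in\Zb\otimes\ZZ_{(\ell)}$ for every compact open subgroup $K$ of $\Ga^\circ$ and every character $\xi$ of a finite-dimensional representation of $K$, extended by zero.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a non-trivial character $\psi$ of $F_0$. Let $\La$ be a lattice in a non-degenerate subspace of $\fg$ on which $\psi\circ Q$ is trivial, and let $\La^\vee$ be its dual for the bicharacter attached to $\psi\circ Q$. The integral of $\psi\circ Q$ over any lattice containing $\La^\vee$ is $\vol(\La)$ times the Gauss sum of $\La^\vee/\La$, and this sum has absolute value $[\La^\vee:\La]^{1/2}$. Hence, for $s$ of finite order, there is a unique complex multiple $\mu_s$ of Haar measure on the fixed space $\fg^s$ for which $\psi\circ Q$ has integral $1$ over all large lattices. We transfer $\mu_s$ to the centralizer $C(s)$ of $s$ in $\Ga^\circ$ by the exponential map, and set
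\[
\lambda(f)=\sum_{s}\int_{C(s)\backslash\Ga^\circ}f(g^{-1}sg)\,\frac{dg}{d\mu_s},
\]
summing over the finitely many conjugacy classes of elements of $\ell$-power order in $\Ga^\circ$. This is $\Ga$-invariant. It satisfies (i) because the Gauss sums are units of $R$.

For (ii), decomposing the integrals into double cosets gives
\[
\lambda(\vol(K)^{-1}\xi)=\sum_t \xi(t)\,\mu_t(K\cap C(t))^{-1},
\]
where $t$ runs over the $K$-conjugacy classes of elements of $\ell$-power order in $K$. Choose a $K$-stable lattice $\La$ in $\fg$, so small that $\psi\circ Q$ is trivial on it and $K_1=\exp\La$ is a normal pro-$p$ subgroup of $K$ in the kernel of $\xi$. Put $H=K/K_1$ and $A=\La^\vee/\La$, and define
\[
w(t)=\sum_{X\in A^t}\psi(Q(X)).
\]
Since $t$ has order prime to $p$, we have $A^t=(\La^t)^\vee/\La^t$, whence $\mu_t(K_1\cap C(t))=w(t)^{-1}$. For the same reason, the classes of $\ell$-elements of $K$ and of $H$ correspond bijectively, and $K\cap C(t)$ maps onto the centralizer of $t$ in $H$. So our sum is the mean value on $H$ of the class function $\Xi$ which equals $\xi w$ on $\ell$-elements and $0$ elsewhere.

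Let $L\times L'$ be a nilpotent subgroup of $H$, with $L$ an $\ell$-group and $L'$ of order prime to $\ell$. The group $L$ lifts to $K$, and $w|_L$ is a $\Zb$-linear combination of the permutation characters on the fibres of $\psi\circ Q:A\to\CC$. The restriction of $\Xi$ to $L\times L'$ is the product of $(\xi w)|_L$ and $|L'|^{-1}$ times the regular character of $L'$. By Brauer's characterization of characters, $\Xi$ is a $\Zb\otimes\ZZ_{(\ell)}$-linear combination of characters of $H$, and (ii) follows.
\end{proof}

\begin{theorem}\label{thm:criterion}
Suppose that $\Ga^\circ$ has compact centre. An idempotent $e\in\fZ(\Ga^\circ)^\Ga$ is integral if and only if it respects pro-$p$ elements on $\Ii(\Ga^\circ)$.
\end{theorem}

We need two results for the proof. First, as a distribution, an idempotent of $\fZ(\Ga^\circ)$ is supported on compact elements (\cite{Dat}; see also \cite{BrK}). Second, the group $K_0(\Hh(\Ga^\circ))$ of finitely generated projective representations is generated by the classes of the $\ind_K^{\Ga^\circ}\rho$, with $K$ compact open and $\rho$ finite-dimensional \cite{BL}.

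\begin{proof}
One direction is Proposition~\ref{prop:brauer}. For the other, by translation it is enough to prove that $(e*f)(1)\in R$ for all $f\in\Hh_R(\Ga^\circ)$. This value is zero if $f$ is supported on non-compact elements. It is also zero if $f=(\bc-\bp)f$, since then $\bp ef=0$ in the cocentre. There remain the functions $g*e_K$ with $g$ pro-$p$. These are $R$-linear combinations of the idempotents attached to characters of the pro-$p$ group $\langle g\rangle K$. So we may assume that $f$ is an idempotent with $\bp f=f$.

Now $e*f$ is an idempotent of $\Hh(\Ga^\circ)$. Write the class of the projective representation $\Hh(\Ga^\circ)*e*f$ as $\sum_jn_j[\ind_{K_j}^{\Ga^\circ}\rho_j]$, with $n_j\in\ZZ$. If $\xi_j$ is the character of $\rho_j^\vee$, then $e*f$ and $\sum_j n_j\vol(K_j)^{-1}\xi_j$ have the same trace in every irreducible representation, so the same image in the cocentre. Hence $\lambda(e*f)\in\Zb\otimes\ZZ_{(\ell)}$, for $\lambda$ as in Lemma~\ref{lem:frob}. By hypothesis $(\bc-\bp)ef=0$ in the cocentre, so only the term $s=1$ contributes to $\lambda(e*f)$. Therefore $(e*f)(1)$ lies in $\Zb\otimes\ZZ_{(\ell)}$ for all $\ell\neq p$, that is, in $R$.
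\end{proof}

\subsection{Parabolic induction}

\begin{lemma}\label{lem:ind}
Let $\Ga$ be connected or an orthogonal group, and $M=M_1\times M_2$ a Levi subgroup. If $\sigma_i,\sigma_i'\in\Irr(M_i)$ are linked for $i=1,2$, then all irreducible subquotients of the representations parabolically induced from $\sigma_1\otimes\sigma_2$ and from $\sigma_1'\otimes\sigma_2'$ are linked.
\end{lemma}

\begin{proof}
Let $e\in\fZ(\Ga)$ be an integral idempotent. There is an idempotent $e_M\in\fZ(M)$ such that $e$ acts on $\Ind X$ as $\Ind(e_M)$, for every complex representation $X$ of $M$. Since $e$ preserves $\Ind\Hh_R(M)$, evaluation at $1$ shows that $e_M$ is integral.

Fix a non-zero $h\in\Hh(M_2)$ in the Bernstein component of $\sigma_2$. There is an idempotent $e_1\in\fZ(M_1)$ with $e_M(f\otimes h)=(e_1f)\otimes h$ for all $f$. Let $J$ be the $R$-module generated by the finitely many values of $h$. If $f\in\Hh_R(M_1)$, then $(e_1f)\otimes h$ takes values in $J$. So each value $x$ of $e_1f$ satisfies $xJ\subseteq J$, and hence lies in $R$. Thus $e_1$ is integral, and $e_M$ takes the same value on $\sigma_1\otimes\sigma_2$ and $\sigma_1'\otimes\sigma_2$. The second factor is treated in the same way.
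\end{proof}

\section{Wild parameters}\label{sec:wild}

From now on $p=2$, and $F/F_0$ and $G$ are as in the introduction. For a finite extension $E/F$, we write $q_E$ for the order of the residue field and $\eta$ for the unramified quadratic character. As $q_E-1$ is odd, every tame character of $W_E$ has a tame square root, and $1$ and $\eta$ are the only tame characters of square $1$.

\subsection{Langlands parameters}
Representations of $W_F\times\SL_2(\CC)$ are finite-dimensional, semisimple, and algebraic on $\SL_2(\CC)$. Let $S_a$ be the irreducible $a$-dimensional representation of $\SL_2(\CC)$, with $S_0=0$. We write $\rho^*$ for the dual of $\rho$ if $F=F_0$ and for its conjugate dual otherwise, and \emph{self-dual} always refers to this operation. A \emph{parameter of sign $\epsilon=\pm1$} is a representation admitting a (conjugate) duality of sign $\epsilon$ in the sense of \cite[\S3]{GGP}. Equivalently, it is self-dual and its irreducible self-dual constituents of sign $-\epsilon$ have even multiplicity. It is \emph{discrete} if it is a sum of distinct irreducible representations of sign $\epsilon$.

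The Langlands parameters of $G$ are the parameters $\phi$ of dimension $N$ and sign $\epsilon$, where, with $n=\dim V$,
\[
(N,\epsilon)=(n,(-1)^{n-1}),\quad(n+1,1),\quad(n-1,-1),\quad(n,1)
\]
in the four cases. In addition $\det\phi$ is trivial for $\Sp(V)$, and is the discriminant character for $\Oo(V)$. The component group $A_\phi$ is the $\mathbb{F}_2$-vector space on the distinct irreducible constituents of $\phi$ of sign $\epsilon$, so any summand $a\subseteq\phi$ of sign $\epsilon$ defines an element of $A_\phi$. Having fixed a Whittaker datum, the local Langlands correspondence \cite{Ar,Mok} is a bijection $\pi\mapsto(\phi_\pi,\chi_\pi)$ from $\Irr(G)$ to the pairs $(\phi,\chi)$, where $\chi$ is a character of $A_\phi$ with $\chi(\phi)=1$. See \cite{AG1} and \cite[\S3]{AG2} for this formulation. We write $\Pi_\phi$ for the packet of $\phi$. For $\Oo(V)$, twisting $\pi$ by the determinant preserves $\phi_\pi$ and multiplies $\chi_\pi(a)$ by $(-1)^{\dim a}$.

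\subsection{Multiplicity spaces}
Let $o$ be a $W_F$-orbit of irreducible representations of $P$. Choose $\alpha\in o$. Its stabilizer is $W_E$, for a finite tame extension $E/F$, and $\alpha$ extends to a representation $\ta$ of $W_E$. The functor
\[
\tau\longmapsto\sigma_o(\tau)=\Ind_E^F(\ta\otimes\tau)
\]
is an equivalence from the representations of $W_E\times\SL_2(\CC)$ trivial on $P$ to the representations of $W_F\times\SL_2(\CC)$ lying over $o$ \cite[\S1]{BH}. So any $\phi$ is a sum of representations $\phi_o=\sigma_o(\tau_o(\phi))$.

\begin{lemma}\label{lem:types}
Fix $\epsilon$ and suppose that $o=o^*$. We can choose $\ta$, with finite image, so that one of the following holds for all $\tau$.
\begin{itemize}
\item[(O)] We have $\sigma_o(\tau)^*\simeq\sigma_o(\tau^\vee)$, and $\sigma_o(\tau)$ has sign $\epsilon$ if and only if $\tau$ is orthogonal.
\item[(Sp)] We have $\sigma_o(\tau)^*\simeq\sigma_o(\tau^\vee)$, and $\sigma_o(\tau)$ has sign $\epsilon$ if and only if $\tau$ is symplectic.
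\item[(U)] The field $E$ is an unramified quadratic extension of a field $E_0\supseteq F_0$. We have $\sigma_o(\tau)^*\simeq\sigma_o(\tau^*)$, and $\sigma_o(\tau)$ has sign $\epsilon$ if and only if $\tau$ is conjugate-orthogonal, both relative to $E/E_0$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $c\in W_{F_0}$, outside $W_F$ if $F\neq F_0$, with $\alpha^c\simeq\alpha^\vee$. Then $c$ normalizes $W_E$ and $c^2\in W_E$, so $W_E$ and $c$ generate $W_{E_0}$ with $[E:E_0]\leq2$. Define $*$ and signs for $W_E$ relative to $E/E_0$. Induction from $E$ to $F$ commutes with $*$ and preserves signs. Indeed, for a quadratic extension, a conjugate duality on $\rho$ amounts to an invariant bilinear form of the same sign on the induced representation, for which $\rho$ is isotropic; and bilinear forms can be induced. We have $\ta^*\simeq\ta\otimes\mu$ with $\mu$ a tame character.

Suppose that $E=E_0$ or that $E/E_0$ is ramified. In the second case it is wildly ramified, so we may take $c$ in the wild inertia subgroup of $E_0$; then $c^2\in P$ and $c$ centralizes $W_E/P$. In both cases, on tame representations $*$ is the contragredient and signs have their usual meaning. Twisting $\ta$ by a square root of $\mu$ makes it self-dual, and we obtain (O) or (Sp) according to its sign.

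Suppose that $E/E_0$ is unramified quadratic. Applying $*$ twice gives $\mu^c=\mu$, so $\mu=\xi\xi^c$ with $\xi$ tame, and $\ta\otimes\xi$ is self-dual. A further twist by $\eta$ changes its sign, so we can arrange that the sign is $\epsilon$. This gives (U). In all cases $\det\ta$ is self-dual, hence of finite order, so $\ta$ has finite image.
\end{proof}

We fix such choices, and call (O), (Sp) or (U) the \emph{type} of $o$.

\begin{definition}
Let $\phi$ be a parameter of sign $\epsilon$. Its \emph{wild class} $\fw$ consists of the integers $m_o=\dim\tau_o(\phi)$, for all $o$, and the characters $\delta_o=\det\tau_o(\phi)\in\{1,\eta\}$, for $o$ of type (O). If $\chi$ is a character of $A_\phi$, the \emph{extended wild parameter} $\omega(\phi,\chi)$ consists of $\fw$ and the signs $\chi_o=\chi(\phi_o)$, for $o=o^*$. We put $\omega(\pi)=\omega(\phi_\pi,\chi_\pi)$ and $\Wild(G)=\omega(\Irr(G))$.
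\end{definition}

Whether two parameters have the same wild class does not depend on the choices of $\ta$. In particular, twisting by a self-dual character permutes wild classes. Wild classes can be added, and the wild class of $\rho\oplus\rho^*$ depends only on $\rho|_P$.

\subsection{Root numbers}
Let $\varepsilon(\cdot)$ denote the root number at $1/2$ for a fixed additive character of $F$, trivial on $F_0$ if $F\neq F_0$. By \cite[\S5]{GGP}, it is $\pm1$ on parameters of sign $-1$, and $\varepsilon(\rho\oplus\rho^*)$ is $\det\rho(-1)$ if $F=F_0$ and $1$ otherwise.

\begin{lemma}\label{lem:eps}
Let $a$ and $a'$ be parameters of opposite signs.
\begin{enumerate}
\item If $F=F_0$, then $\det a$ depends only on the wild class of $a$.
\item If $a\otimes a'$ has no $P$-fixed vector, then $\varepsilon(a\otimes a')$ depends only on the wild classes of $a$ and $a'$.
\end{enumerate}
\end{lemma}

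\begin{proof}
By symmetry and additivity, we may fix $a'$ and assume that $a$ lies over $o\cup o^*$. If $o\ne o^*$ then $a=\rho\oplus\rho^*$, and both claims are clear because $-1$ is a principal unit.

Let $o=o^*$, and let $\sigma_o(\tau_1)$ and $\sigma_o(\tau_2)$ have the same wild class. The character $\mu=\det\tau_1/\det\tau_2$ is trivial in types (O) and (Sp). In type (U) it is tame and trivial on $E_0^\times$, so its order divides the odd number $q_{E_0}+1$. The ratio of the two determinants in (i) is a power of $\mu|_{F^\times}$, which is trivial. The ratio of the two root numbers in (ii) is a sign, and equals $\varepsilon(X\otimes(\tau_1-\tau_2))$, where $X=\ta\otimes a'|_{W_E}$ has no $P$-fixed vector. By \cite[Th\'eor\`eme 4.6]{DH}, for such $X$ there is $\gamma\in E^\times$ with $\varepsilon(X\otimes T)=\det T(\gamma)$ for all tame virtual representations $T$ of dimension zero. (The factor $\SL_2(\CC)$ plays no role, as there are no inertia invariants.) So the ratio is $\mu(\gamma)$. Being a sign of odd order, it is $1$.
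\end{proof}

\subsection{Anisotropic parameters}
For a self-dual orbit $o$, we name some representations of $W_E\times\SL_2(\CC)$. Put $x_a=1\otimes S_a$ and $y_a=\eta\otimes S_a$. In types (O) and (Sp), fix a prime $\ell_o$ dividing $q_E+1$, and let $E'/E$ be unramified quadratic. Choose tame characters $\mu^\pm$ of $E'^\times$ which have order $\ell_o$ on the units and take the value $\pm1$ on uniformizers of $E$, and put $\kappa^\pm=\Ind_{E'}^E\mu^\pm$. These are irreducible, $\kappa^+$ is orthogonal of determinant $\eta$, and $\kappa^-$ is symplectic.

\begin{definition}\label{def:aniso}
A pair $(\phi,\chi)$ is \emph{anisotropic} if $\phi_o=0$ whenever $o\ne o^*$, and for each self-dual $o$ either $\phi_o=0$ or $(\tau_o,\chi_o)$ appears in the following table.
\[
\begin{array}{c|cc|c|cccc}
\text{type}&\mathrm{U}&\mathrm{U}&\mathrm{Sp}&\mathrm{O}&\mathrm{O}&\mathrm{O}&\mathrm{O}\\ \hline
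\tau_o&x_1&y_2&x_2&x_1&y_1&\kappa^+&\kappa^-\otimes S_2\\
m_o&1&2&2&1&1&2&4\\
\delta_o&&&&1&\eta&\eta&1\\
\chi_o&\pm1&-1&-1&\pm1&\pm1&\pm1&-1
\end{array}
\]
We use the same word for the corresponding representation and extended wild parameter.
\end{definition}

\begin{lemma}\label{lem:kernel}
Let $\fw$ be the wild class of a Langlands parameter of $G$, and let $(\chi_o)$ be signs.
\begin{enumerate}
\item The pair $(\fw,(\chi_o))$ lies in $\Wild(G)$ if and only if $\prod_o\chi_o=1$, and $\chi_o=1$ whenever $m_o=0$, or $o$ has type \textup{(O)} and $(m_o,\delta_o)=(2,1)$.
\item Every element of $\Wild(G)$ has the form $\omega(\phi_0\oplus\rho\oplus\rho^*,\chi_0)$ for a unique anisotropic pair $(\phi_0,\chi_0)$ and some $\rho$.
\end{enumerate}
\end{lemma}

Here and below, the signs of $\omega(\phi_0\oplus\rho\oplus\rho^*,\chi_0)$ are those of $(\phi_0,\chi_0)$; every extension of $\chi_0$ to the larger component group gives these signs.

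\begin{proof}
The conditions in (i) are necessary, since a two-dimensional orthogonal representation of determinant $1$ is a sum $\mu\oplus\mu^{-1}$. Adding $\rho\oplus\rho^*$ increases $m_o$ by an arbitrary even number at a self-dual orbit, and leaves $\delta_o$ and $\chi_o$ unchanged. For each type, the table together with $\tau_o=0$ contains exactly one entry with given $m_o\bmod2$, $\delta_o$ and $\chi_o$. Under the conditions in (i) its dimension is at most $m_o$. This proves sufficiency, and (ii).
\end{proof}

\section{Recollections on endoscopy}\label{sec:endo}

\subsection{Cuspidal support}
We write $\pi_\rho$ for the representation of a general linear group over $F$ with parameter $\rho$, and $\pi_\rho\rtimes\pi_0$ for normalized parabolic induction to $G$. We use the following results of M\oe glin \cite{Moe}; see also \cite{Xu}, which includes full orthogonal groups.

\begin{itemize}
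\item[(C1)] The representation with parameter $(\phi,\chi)$ is cuspidal if and only if $\phi$ is discrete and, for each irreducible $\rho\otimes S_a\subseteq\phi$ with $a\geq2$, we have $\rho\otimes S_{a-2}\subseteq\phi$ and $\chi(\rho\otimes S_a)=-\chi(\rho\otimes S_{a-2})$.
\item[(C2)] The infinitesimal parameter of a representation is that of its cuspidal support. The pair attached to the classical factor of the cuspidal support is obtained from $(\phi,\chi)$ by steps of three kinds: removing a summand $\rho\oplus\rho^*$; replacing $\rho\otimes S_a$ by $\rho\otimes S_{a-2}$, keeping the value of $\chi$; and removing two constituents $\rho\otimes S_a$, $\rho\otimes S_b$ on which $\chi$ agrees.
\end{itemize}

None of the steps changes any $\chi_o$, and the wild class depends only on the infinitesimal parameter. Hence, for every irreducible subquotient $\pi$ of $\pi_\rho\rtimes\pi_0$,
\begin{equation}\label{eq:ind}
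\omega(\pi)=\omega(\phi_{\pi_0}\oplus\rho\oplus\rho^*,\chi_{\pi_0}).
\end{equation}
So the representations with given $\omega$, or with given wild class $\fw$, form a union of Bernstein components. We write $e_\omega$ and $e_\fw$ for the idempotents. These unions are finite, because tame representations of bounded dimension have finitely many restrictions to inertia. For $G=\Oo(V)$, the idempotent $e_\fw$ is invariant under twisting by the determinant, so lies in $\fZ(G^\circ)^G$.

\subsection{Transfer}
Let $\phi$ be any parameter of sign $\epsilon$. Its dimension and, if $F=F_0$, its determinant define a simple twisted endoscopic datum. We write $G_\phi$ for the corresponding quasi-split group in our list; after a twist by a fixed self-dual character, $\phi$ is a Langlands parameter for $G_\phi$. By Lemma~\ref{lem:eps}, the datum depends only on the wild class. In this subsection we exclude the case where $G_\phi^\circ$ is the split $\SO_2$, that is, where $\phi$ is orthogonal of dimension $2$ and determinant $1$. Such a parameter is never discrete.

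Let $\Th_\pi$ denote the character of $\pi$ restricted to the identity component. For tempered $\phi$, put $\Th_\phi=\sum_{\pi\in\Pi_\phi}\Th_\pi$, a stable distribution on $G_\phi^\circ$. For $H=G_\phi$, let $\SI(H)$ be the quotient of $\Ii(H^\circ)$ by the common kernel of all the tempered stable characters so defined. It is the space of stable orbital integrals of $H$-invariant functions, so $\bc$ and $\bp$ act on it. For tempered $\phi_1,\phi_2$ of sign $\epsilon$ whose sum is a parameter of $G$, put
\[
\Th(\phi_1|\phi_2)=\sum_{\pi\in\Pi_{\phi_1\oplus\phi_2}}\chi_\pi(\phi_1)\Th_\pi.
\]
When $G=\Oo(V)$, we use this notation only if $\dim\phi_1$ is even. Finally, let $\widetilde\Ga=\GL_N(F)\rtimes\langle\theta\rangle$, where $\theta$ is the pinned involution inducing $*$, and let $\widetilde\Ga^1$ be the non-identity component. For self-dual tempered $\phi$ of dimension $N$, let $\tTh_\phi$ be the character on $\widetilde\Ga^1$ of the Whittaker-normalized extension of $\pi_\phi$.

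Suitable multiples of the endoscopic transfer maps $f\mapsto f'$ have the following properties, by \cite[Corollary 2.1.2, Theorem 2.2.1]{Ar} and \cite[\S\S3.1--3.2]{Mok}. The maps depend only on the endoscopic data.
\begin{itemize}
\item[(E1)] The map $\Ii(\widetilde\Ga^1)\to\SI(G_\phi)$ is surjective, and $\tTh_\phi(f)=\Th_\phi(f')$.
\item[(E2)] The map $\Ii(G^\circ)\to\SI(G_{\phi_1})\otimes\SI(G_{\phi_2})$ satisfies $\Th(\phi_1|\phi_2)(f)=(\Th_{\phi_1}\otimes\Th_{\phi_2})(f')$.
\end{itemize}
Equivalently, the characters on the left are functions obtained from those on the right by summing over matching classes against transfer factors. Elliptic classes match elliptic classes.

In (E2), matching elements have the same eigenvalues, apart from an eigenvalue $1$. In (E1), the same holds up to sign for $\delta^2$ and an element matching $\delta\in\widetilde\Ga^1$. Since $p=2$, neither the sign nor the square affects the property of being compact or pro-$p$. Therefore
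\begin{equation}\label{eq:commute}
\text{both transfers commute with $\bc$ and with $\bp$.}
\end{equation}

\section{Separation of blocks}\label{sec:sep}

The aim of this section is to prove the following.

\begin{theorem}\label{thm:sep}
The idempotent $e_\omega$ is integral for every $\omega\in\Wild(G)$.
\end{theorem}

\subsection{Wild classes}

\begin{proposition}\label{prop:stable}
The idempotent $e_\fw$ is integral for every wild class $\fw$.
\end{proposition}

\begin{proof}
If $G^\circ$ is the split $\SO_2$, the wild class of a character of $G^\circ=F^\times$ depends only on its restriction to the principal units, and the claim is clear. We exclude this case.

We begin with $\GL_N(F)$. For $\ell$ odd, every invariant regular function on the moduli scheme over $\Zb_\ell$ of framed $N$-dimensional representations of $W_F$ defines, through the Langlands correspondence, an $\ell$-integral element of $\fZ(\GL_N(F))$; see \cite{HM} or \cite[Chapter IX]{FS}. As $P$ is pro-$2$, the formation of $\tau_o(\rho)$ makes sense for the universal representation $\rho$ and gives a vector bundle. So the $m_o$ are locally constant, and the value $D_o(\rho)$ of $\det\tau_o(\rho)$ on a fixed Frobenius element of $W_E$ is an invertible invariant function. For a wild class $\fw$ of dimension $N$, let $z_\fw$ be the function which is zero unless $\rho$ has the multiplicities $m_o$ of $\fw$, and is then
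\[
\prod_{o\text{ of type (O)}}\frac{2+d_o\,(D_o(\rho)+D_o(\rho)^{-1})}{4},
\]
where $d_o=1$ or $-1$ according as $\delta_o=1$ or $\eta$. It is $\ell$-integral for all odd $\ell$, and $\theta$-invariant by Lemma~\ref{lem:types}. On self-dual $\rho$ we have $D_o(\rho)=\pm1$, so $z_\fw$ takes the values $0$ and $1$. Thus $z_\fw$ acts on $\Ii(\widetilde\Ga^1)$ as an idempotent, and respects pro-$2$ elements by Proposition~\ref{prop:brauer}.

On parameters of sign $\epsilon$, the function $z_\fw$ is the characteristic function of $\fw$. By (E1) and \eqref{eq:commute}, the operator $e_\fw$ on $\SI(H)$ respects pro-$2$ elements, for each group $H=G_\phi$.

The transfer (E2) intertwines $e_\fw$ with $\sum_{\fw_1+\fw_2=\fw}e_{\fw_1}\otimes e_{\fw_2}$, which respects pro-$2$ elements by what we have just shown. So, for $f\in\Ii(G^\circ)$, all the distributions $\Th(\phi_1|\phi_2)$ vanish on $(\bp e_\fw\bc-\bc e_\fw\bp)f$. By Fourier inversion these distributions span the tempered characters $\Th_\pi$. The pairs excluded in Section~\ref{sec:endo} are not needed for this, since for them $\Th(\phi_1|\phi_2)=\Th(0|\phi_1\oplus\phi_2)$. Hence $e_\fw$ respects pro-$2$ elements on $\Ii(G^\circ)$, and Theorem~\ref{thm:criterion} applies.
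\end{proof}

To treat the signs we will twice use the following consequence of the decomposition into a direct integral \cite{Be}.
\begin{itemize}
\item[(Q)] A non-zero smooth representation of countable dimension which embeds in a unitary representation has an irreducible quotient. If the unitary representation is tempered, the quotient can be taken to be tempered.
\end{itemize}

\subsection{Unitary and orthogonal groups}
In this subsection $V$ is hermitian or quadratic and $G$ is its full isometry group. If $V$ is quadratic of odd dimension, then $G=\SO(V)\times\{\pm1\}$, and we include the central sign of a representation in its wild class and in its extended wild parameter. As $2\in R^\times$, this affects neither Proposition~\ref{prop:stable} nor the statement of Theorem~\ref{thm:sep}.

If $V\neq0$, it has a non-degenerate hyperplane $V'$ whose isometry group $G'$ is quasi-split. We use the local Gan--Gross--Prasad conjecture \cite{GGP}, proved in \cite{Wa,BP} and extended to full orthogonal groups in \cite[\S5]{AG1}, in the following form. Let $\pi\in\Irr(G)$ and $\pi'\in\Irr(G')$ be tempered, with parameters $\phi$ and $\phi'$, and suppose that $\Hom_{G'}(\pi\otimes\pi',\CC)\ne0$. Then
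\begin{equation}\label{eq:ggp}
\chi_\pi(a)=c(a)\,\varepsilon(a\otimes\phi'),\qquad\chi_{\pi'}(a')=c'(a')\,\varepsilon(\phi\otimes a')
\end{equation}
for summands $a\subseteq\phi$ and $a'\subseteq\phi'$ of the appropriate signs. Once the spaces, the Whittaker data and the central sign are fixed, the sign $c(a)$ depends only on $\dim a$ and, if $F=F_0$, on $\det a$; likewise for $c'(a')$.

\begin{lemma}\label{lem:ggp}
In this situation, $\omega(\pi)$ is determined by the wild class of $\pi$ and by $\omega(\pi')$.
\end{lemma}

\begin{proof}
Let $o$ be self-dual and let $o'$ be the orbit of contragredients of its members, which is also self-dual. Write $\phi=\phi_o\oplus b$ and $\phi'=\phi'_{o'}\oplus b'$. By \eqref{eq:ggp},
\[
\chi_\pi(\phi_o)\,\chi_{\pi'}(\phi'_{o'})=c(\phi_o)\,c'(\phi'_{o'})\,\varepsilon(\phi_o\otimes\phi'_{o'})^2\,\varepsilon(\phi_o\otimes b')\,\varepsilon(b\otimes\phi'_{o'}).
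\]
The square is $1$, and the last two tensor products have no $P$-fixed vector. By Lemma~\ref{lem:eps}, the right hand side depends only on the two wild classes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sep} for unitary and orthogonal groups]
We argue by induction on $\dim V$, the case $V=0$ being trivial. The group $G\times G'$ acts on $\Hh(G)$ by left and right translation. This representation is compactly induced from the trivial character of the diagonal $G'$, so $\pi^\vee\otimes\pi'^\vee$ is a quotient of it if and only if $\Hom_{G'}(\pi\otimes\pi',\CC)\neq0$. It embeds in $L^2(G)$, which is tempered for $G\times G$, hence for $G\times G'$.

Write $z\mapsto z^\vee$ for the involution of the centre induced by the contragredient; it preserves integrality. By Proposition~\ref{prop:stable} and the inductive hypothesis, $\Hh_R(G)$ is the direct sum of the modules
\[
X=(e_\fw^\vee\otimes e_{\omega'}^\vee)\,\Hh_R(G),
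\]
for wild classes $\fw$ of $G$ and $\omega'\in\Wild(G')$. Suppose that $e_\omega^\vee$ is non-zero on $X\otimes\CC$. Applying (Q) to its image, we find tempered $\pi$ and $\pi'$ with $\Hom_{G'}(\pi\otimes\pi',\CC)\ne0$, such that $\omega(\pi)=\omega$ has wild class $\fw$ and $\omega(\pi')=\omega'$. By Lemma~\ref{lem:ggp}, this happens for at most one $\omega$. So every $e_\omega^\vee$ acts on every $X$ as $0$ or $1$, and therefore preserves $\Hh_R(G)$.
\end{proof}

\subsection{Symplectic groups}
For a symplectic space $W$ and a split quadratic space $V'$ of even dimension, say that $\pi\in\Irr(\Sp(W))$ and $\pi'\in\Irr(\Oo(V'))$ \emph{correspond} if $\pi\otimes\pi'$ is a quotient of the Weil representation. We choose the Whittaker data compatibly with its additive character. We need two facts.
\begin{itemize}
\item[(T1)] (Kudla \cite{Ku}.) If $\pi$ and $\pi'$ correspond, then so do the classical factors $\pi_0$ and $\pi_0'$ of their cuspidal supports, and each of these two determines the other. The general linear factors agree, up to duality and up to unramified characters of $\GL_1(F)$. A representation which occurs for one space occurs for all larger spaces in the Witt tower.
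\item[(T2)] (Prasad's conjecture \cite[\S4]{AG1}, \cite[Appendix D]{AG2}.) If $\dim V'=\dim W+2$, and $\pi$ and $\pi'$ correspond and one of them is tempered, then $\phi_{\pi'}=\phi_\pi\oplus1$ and $\chi_{\pi'}$ restricts to $\chi_\pi$.
\end{itemize}

\begin{lemma}\label{lem:theta}
If $\pi$ and $\pi'$ correspond, then $\omega(\pi)$ and $\omega(\pi')$ have the same invariants $m_o,\delta_o,\chi_o$ at each orbit $o$ other than that of the trivial character.
\end{lemma}

\begin{proof}
By (T1) and \eqref{eq:ind}, the truth of the assertion depends only on the pair $(\pi_0,\pi_0')$. Lifting either $\pi_0$ or $\pi_0'$ to a larger space, we find a corresponding pair with the same classical factors to which (T2) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sep} for symplectic groups]
Let $G=\Sp(W)$, and let $V'$ be split of dimension $2\dim W$. An element $\omega\in\Wild(G)$ is determined by its invariants at the non-trivial orbits, because $\dim\phi$, $\det\phi$ and $\prod_o\chi_o$ are fixed. Let $e'\in\fZ(\Oo(V'))$ be the projector onto the representations with these same invariants at the non-trivial orbits. It is integral, by the orthogonal case. The Weil representation is unitary, so (Q) and Lemma~\ref{lem:theta} show that $e_\omega(1-e')$ and $(1-e_\omega)e'$ act on it as zero. Thus $e_\omega$ and $e'$ act on it in the same way.

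The Schr\"odinger model for a polarization of $V'$ is the space of Schwartz functions on $W^{\dim W}\simeq\End(W)$, with $G$ acting by left translation. Generators of $\Oo(V')$ act by linear substitutions scaled by powers of $2$, by multiplication by characters, and by partial Fourier transforms. They preserve the $R$-valued functions, so $e'$ does too, and hence so does $e_\omega$. Restriction to the closed subset $G\subset\End(W)$ maps the $R$-valued functions $G$-equivariantly onto $\Hh_R(G)$. Therefore $e_\omega$ preserves $\Hh_R(G)$.
\end{proof}

As each $e_\omega$ involves finitely many Bernstein components, it follows that $\Irr(G)$ is partitioned into blocks, and that these are the classes of linked representations.

\section{Congruences between stable characters}\label{sec:cong}

\subsection{Elliptic characters}
Suppose that $G^\circ$ has compact centre. In this section and the next, characters are regarded as functions on the strongly regular elliptic set. Let $\Dd$ be the span of the tempered characters of $G^\circ$, with the elliptic inner product $\langle\ ,\ \rangle$. We recall the following from \cite{Ka,Ar93}.

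The discrete series characters are orthonormal, and orthogonal to all other irreducible tempered characters. Taking complex conjugates of orbital integrals identifies the cuspidal part of the cocentre of $G^\circ$ with $\Dd$. Under this identification a central idempotent acts on each irreducible character by its value on the representation. Evaluation at $1$ becomes a linear form $\deg$, whose value on a discrete series character is the formal degree.

It follows that $\bp$ acts on $\Dd$ as an orthogonal projector, and that $\deg\circ\,\bp=\deg$. Since elliptic elements are compact, Proposition~\ref{prop:brauer} shows that
\begin{equation}\label{eq:ep}
\text{every integral idempotent of $\fZ(G^\circ)$ commutes with $\bp$ on $\Dd$.}
\end{equation}

The $\Th_\phi$ with $\phi$ discrete form an orthogonal basis of the space of stable $G$-invariant functions in $\Dd$ \cite{Ar,Mok,Moe}. This space is preserved by $\bp$. Applying this to the groups $G_\phi$, we can write, for any discrete parameter $\phi$ of sign $\epsilon$,
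\[
\bp\Th_\phi=\sum_\psi A(\phi,\psi)\Th_\psi.
\]
By \eqref{eq:ep} and Proposition~\ref{prop:stable}, the sum runs over the discrete $\psi$ in the wild class of $\phi$. We call $\phi$ and $\psi$ \emph{adjacent} if $A(\phi,\psi)\ne0$, that is, if $\langle\bp\Th_\phi,\Th_\psi\rangle\neq0$; this is symmetric. Since $\deg\Th_\phi>0$, we have
\begin{equation}\label{eq:nonzero}
\bp\Th_\phi\ne0,\qquad A(\phi,\phi)>0.
\end{equation}
Finally, \eqref{eq:commute} gives, for discrete $\phi,\phi_1,\phi_2$,
\begin{equation}\label{eq:transferA}
\bp\tTh_\phi=\sum_\psi A(\phi,\psi)\tTh_\psi,\qquad
\bp\Th(\phi_1|\phi_2)=\sum_{\psi_1,\psi_2}A(\phi_1,\psi_1)A(\phi_2,\psi_2)\Th(\psi_1|\psi_2).
\end{equation}

We call a parameter \emph{unipotent} if all its $\tau_o$ are trivial on inertia. When it is also discrete, each $\tau_o$ is a sum of distinct representations $x_a$ and $y_a$. When $o$ is understood, we write $\tau$ for $\sigma_o(\tau)$.

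\begin{proposition}\label{prop:rel}
\begin{enumerate}
\item For discrete $\psi$, the function $\bp\Th_\psi$ is a linear combination of the $\bp\Th_\xi$, with $\xi$ discrete, unipotent and in the wild class of $\psi$.
\item Let $(\psi,\xi,\xi')$ be $(\kappa^-,x_2,y_2)$ for an orbit of type \textup{(Sp)}, or $(\kappa^-\otimes S_2,\,x_1\oplus x_3,\,y_1\oplus y_3)$ for an orbit of type \textup{(O)}. Then
\[
\bp\Th_\psi=u\,\bp\Th_\xi+v\,\bp\Th_{\xi'}\qquad\text{with }u\neq0\text{ and }v\neq0.
\]
\end{enumerate}
\end{proposition}

Before the proof we record a consequence.

\begin{corollary}\label{cor:adj}
Every discrete parameter is adjacent to a unipotent one. The three parameters in Proposition~\ref{prop:rel}(ii) are joined by chains of adjacent parameters.
\end{corollary}

\begin{proof}
For the first claim, pair the relation in (i) with $\Th_\psi$ and use \eqref{eq:nonzero}. For the second, note that $\bp$ preserves the span of each connected component of the adjacency graph. If the three parameters were not in one component, some component would contain exactly one of them. Projecting the relation onto it would contradict \eqref{eq:nonzero}.
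\end{proof}

\subsection{Reduction modulo $\ell$}
Fix an odd prime $\ell$. Let $\Rr$ be the Grothendieck ring of finite length $\Fl$-representations of the groups $\GL_n(F)$ whose semisimple parameters lie over self-dual orbits, and let $r$ denote reduction modulo $\ell$. For irreducible $\tau$, write $Z(\tau,a)$ for Zelevinsky's representation \cite{Ze} attached to the segment of length $a$ centred at $\sigma_o(\tau)$. We use the following results of Vign\'eras \cite{Vi96,Vi98,Vi01}; see also \cite{MS}.

The semisimple Langlands correspondence is compatible with $r$, and matches supercuspidal $\Fl$-representations with irreducible parameters. The ring $\Rr$ is the polynomial ring on the representations $Z(\bar\tau,a)$, for all $o$, all $a\geq1$ and all irreducible tame $\Fl$-representations $\bar\tau$ of $W_E$. If $\tau$ lifts $\bar\tau$, then $rZ(\tau,a)=Z(\bar\tau,a)$. The map $r$ commutes with parabolic induction, Jacquet functors and Bernstein--Zelevinsky derivatives.

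Each $\bar\tau$ is induced from a character of an unramified extension of $E$, and so has a Teichm\"uller lift. Call a representation of $W_F\times\SL_2(\CC)$ \emph{basic} if it is a sum of representations $\sigma_o(\tau\otimes S_a)$ with $\tau$ a Teichm\"uller lift. Basic representations are tempered and are permuted by $*$. The Zelevinsky involution is an alternating sum of composites of Jacquet functors and induction, so it descends to $\Rr$. Applying it to the monomials in the $Z(\bar\tau,a)$, we see that the $r\pi_\xi$, for basic $\xi$, form a basis of $\Rr$ which is permuted by $\theta$.

\begin{lemma}\label{lem:modl}
Let $\psi$ be a discrete parameter of sign $\epsilon$. Then $\bp\Th_\psi=\sum_\xi a_\xi\,\bp\Th_\xi$, where $\xi$ runs over the basic discrete parameters in the wild class of $\psi$ such that $r\pi_\xi$ and $r\pi_\psi$ have the same supercuspidal support. The $a_\xi$ lie in $\ZZ_{(2)}$, and $a_\xi$ is congruent modulo $2$ to the coefficient of $r\pi_\xi$ in $r\pi_\psi$.
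\end{lemma}

\begin{proof}
Let $N=\dim\psi$, and let $\Rr_\psi\subset\Rr$ be the span of the finitely many irreducible representations with the supercuspidal support of $r\pi_\psi$. Let $\Kk$ be the free abelian group on the $\theta$-invariant ones. For each such $L$, label its two extensions to $\widetilde\Ga$ as $L^+$ and $L^-$. An $\Fl$-representation $X$ of $\widetilde\Ga$ of finite length with this support has a class $[X]\in\Kk$, in which the coefficient of $L$ is the multiplicity of $L^+$ minus that of $L^-$. We have
\[
\Kk/2\Kk=\Rr_\psi^\theta/(1+\theta)\Rr_\psi,
\]
and $[X]$ reduces to the class of the restriction of $X$ to $\GL_N(F)$. Hence the classes $[r\pi_\xi]$, for self-dual basic $\xi$ with this support, form a basis of $\Kk/2\Kk$, and so of $\Kk\otimes\ZZ_{(2)}$. We obtain $[r\pi_\psi]=\sum_\xi a_\xi[r\pi_\xi]$, with coefficients of the stated parity.

Let $g\in\widetilde\Ga^1$ be a pro-$2$ element normalizing an open pro-$2$ subgroup $K$ of $\GL_N(F)$. The trace of $g$ on the $K$-fixed vectors of an integral representation equals its Brauer trace on those of the reduction. Constituents which are reducible on $\GL_N(F)$ contribute zero to this, and $L^\pm$ contribute opposite amounts. So the trace factors through $\Kk$. Therefore
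\[
\bp\Bigl(\tTh_\psi-\sum_\xi a_\xi\tTh_\xi\Bigr)=0.
\]

It remains to discard the unwanted $\xi$. If $\xi$ has a summand $\rho\oplus\rho^*$ with $\rho\ne0$, then $\pi_\xi$ is induced from a proper $\theta$-stable parabolic subgroup, and $\tTh_\xi$ vanishes on the elliptic set. The remaining twisted characters are non-zero and pairwise orthogonal on the elliptic set \cite[\S7]{MW}. By \eqref{eq:transferA}, the self-adjoint operator $\bp$ preserves the span of those attached to discrete parameters in the wild class of $\psi$. We may thus project the relation onto this span. By \eqref{eq:transferA} again, the same relation then holds for the stable characters.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rel}]
(i) Let $n(\psi)$ be the least common multiple of the orders of the images of inertia under the $\tau_o(\psi)$. It is odd. If $n(\psi)>1$, apply Lemma~\ref{lem:modl} with $\ell$ dividing it. For each $\xi$ which occurs, $n(\xi)$ is the prime-to-$\ell$ part of $n(\psi)$. We conclude by induction.

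(ii) Take $\ell=\ell_o$. The only unipotent discrete parameters in the wild class of $\psi$ are $\xi$ and $\xi'$, so Lemma~\ref{lem:modl} gives a relation of the required form. We show that $u$ and $v$ are units in $\ZZ_{(2)}$. By the Zelevinsky involution, it is enough to expand $rZ(\kappa^-,1)$ and $rZ(\kappa^-,2)$ in the $Z(\bar\tau,a)$.

Let $\nu$ be the normalized absolute value. Modulo $\ell$ we have $\nu=\eta$ on $W_E$, and $\kappa^-$ becomes $\nu^{1/2}\oplus\nu^{-1/2}$. Write $[0]$ and $[1]$ for the supercuspidal representations with parameters $\sigma_o(1)$ and $\sigma_o(\eta)$, and $[01]$, $[101]$, \dots\ for the representations $Z$ attached to segments in these. The total derivative $\partial$ is the ring endomorphism which sends a segment to its sum with the segment obtained by deleting the last entry.

An element $X$ with given non-empty support in $[0]$ and $[1]$ is determined by $\partial X-X$. Indeed, suppose that $X\neq0$, and consider its monomials with the greatest number of segments. The highest derivative of $X$ is obtained by shortening every segment in these. A monomial can be recovered from its shortening and its support, so this derivative is non-zero. Now put
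\[
C_1=[0][1]-[01]-[10],\qquad C_2=[01][10]+[0101]+[1010]-[0][101]-[1][010].
\]
Direct calculation gives $\partial C_1=C_1+1$ and $\partial C_2=C_2+C_1$. In characteristic zero, $Z(\kappa^-\nu^{-1/2},1)$ and $Z(\kappa^-,2)$ satisfy the same two equations. Their reductions are therefore $C_1$ and $C_2$.

Twisting $C_1$ by $\nu^{1/2}$, we see that $Z(1,2)$ and $Z(\eta,2)$ have coefficient $-1$ in $rZ(\kappa^-,1)$. Likewise $[0][101]=Z(1,1)Z(1,3)$ and $[1][010]=Z(\eta,1)Z(\eta,3)$ have coefficient $-1$ in $rZ(\kappa^-,2)$.
\end{proof}

\section{Cuspidal blocks}\label{sec:cusp}

We call a block \emph{cuspidal} if all its members are cuspidal.

\begin{theorem}\label{thm:cusp}
Every cuspidal block of $G$ contains an anisotropic representation.
\end{theorem}

Fix a cuspidal block. If $G=\Oo(V)$, let $\fB$ be its union with its twist by the determinant; otherwise let $\fB$ be the block itself. Then $G^\circ$ has compact centre and $e=e_\fB$ is an integral idempotent of $\fZ(G^\circ)$. Let $\Phi$ be the set of Langlands parameters of members of $\fB$, which is the same as that of the original block. For any tempered parameter $\phi$ of $G$, put
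\[
m(\phi)=\sum_{\pi\in\fB\cap\Pi_\phi}\deg\Th_\pi.
\]
This is positive for $\phi\in\Phi$ and zero otherwise. By (C1), a member of $\Phi$ is multiplicity free and has \emph{no gap}: with $\rho\otimes S_a$ it contains $\rho\otimes S_{a-2}$, for $a\geq2$.

\subsection{Lemmas}
In these two lemmas, if $G=\Oo(V)$ we assume that the summands have even dimension.

\begin{lemma}\label{lem:move}
Let $\phi=\phi_1\oplus\phi_2\in\Phi$, and suppose that $\phi_1$ is the only summand of $\phi$ in its wild class. If $\psi_1$ is adjacent to $\phi_1$, then $\psi_1\oplus\phi_2\in\Phi$.
\end{lemma}

\begin{proof}
Let $\pi\in\fB\cap\Pi_\phi$. Expand $\bp\Th(\psi_1|\phi_2)$ by \eqref{eq:transferA}. A term $\Th(\phi_1'|\phi_2')$ is orthogonal to $\Th_\pi$ unless $\phi_1'\oplus\phi_2'=\phi$, which forces $\phi_i'=\phi_i$. So
\[
\langle\bp\Th(\psi_1|\phi_2),\Th_\pi\rangle=A(\psi_1,\phi_1)\,A(\phi_2,\phi_2)\,\langle\Th(\phi_1|\phi_2),\Th_\pi\rangle.
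\]
The last factor is a positive multiple of $\chi_\pi(\phi_1)$, so this is non-zero. Hence $e\bp\Th(\psi_1|\phi_2)\neq0$. By \eqref{eq:ep} we get $e\Th(\psi_1|\phi_2)\neq0$, so $\fB$ meets $\Pi_{\psi_1\oplus\phi_2}$.
\end{proof}

\begin{lemma}\label{lem:balance}
Let $\psi_i$ be discrete parameters in one wild class with $\sum_ia_i\,\bp\Th_{\psi_i}=0$. Let $\phi_2$ be discrete and such that the $\psi_i\oplus\phi_2$ are parameters of $G$. Then
\[
\sum_ia_i\sum_{\pi\in\fB\cap\Pi_{\psi_i\oplus\phi_2}}\chi_\pi(\psi_i)\deg\Th_\pi=0.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:transferA}, the function $X=\sum_ia_i\Th(\psi_i|\phi_2)$ satisfies $\bp X=0$. Hence $\deg(eX)=\deg(\bp eX)=\deg(e\bp X)=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:cusp}}
By Corollary~\ref{cor:adj} and Lemma~\ref{lem:move} with $\phi_2=0$, the set $\Phi$ contains a unipotent parameter $\phi$. We treat its orbits one at a time. For a fixed $o$, we keep the other components of $\phi$ unchanged and denote a parameter by its multiplicity space at $o$; so we write $\tau\in\Phi$ and $m(\tau)$. We must show that $\Phi$ contains $0$ or one of the entries $\tau_o$ of Definition~\ref{def:aniso}.

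The summands used below have even dimension when $G=\Oo(V)$. In types (O) and (Sp) their multiplicity spaces have even dimension, and in type (U) the degree $[E:F]$ is even.

\medskip\noindent\emph{Type} (U). As $\phi$ has no gap, there are $a,b\geq0$ with
\[
\tau_o=(x_1\oplus x_3\oplus\dots\oplus x_{2a-1})\oplus(y_2\oplus y_4\oplus\dots\oplus y_{2b}).
\]
Let $\mu$ be a non-trivial tame character of $E^\times/E_0^\times$. The only unipotent discrete parameters with $m_o=1$ and $m_o=2$ are $x_1$ and $y_2$. By Corollary~\ref{cor:adj}, they are adjacent to $\mu$ and to $\mu\oplus x_1$ respectively. When they occur, they are the only summands of $\tau_o$ of their dimension, so Lemma~\ref{lem:move} applies.

If $a\geq2$, replacing $x_1$ by $\mu$ creates a gap. If $b\geq2$, replacing $y_2$ by $\mu\oplus x_1$ creates a gap. If $a=b=1$, the same replacement repeats $x_1$. All three are impossible, so $\tau_o$ is $0$, $x_1$ or $y_2$.

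\medskip\noindent\emph{Type} (O). Here
\[
\tau_o=(x_1\oplus x_3\oplus\dots\oplus x_{2a-1})\oplus(y_1\oplus y_3\oplus\dots\oplus y_{2b-1}).
\]
Suppose that $a,b\geq1$. Then $x_1\oplus y_1$ is the only two-dimensional summand of $\tau_o$. It is the only unipotent discrete parameter in its wild class, so it is adjacent to $\kappa^+$. By Lemma~\ref{lem:move} we may replace it by $\kappa^+$. The result has no gap, so $a=b=1$, and $\kappa^+\in\Phi$.

Otherwise, by symmetry, we may assume that $b=0$. If $a\leq1$ there is nothing to do. If $a=2$, then Corollary~\ref{cor:adj} and repeated use of Lemma~\ref{lem:move}, with $\phi_1$ the whole component at $o$, show that $\kappa^-\otimes S_2\in\Phi$.

Suppose that $a\geq3$. Apply Lemma~\ref{lem:balance} to the relation of Proposition~\ref{prop:rel}(ii), with $\phi_2$ the complement of $x_1\oplus x_3$ in $\phi$. Two of the three parameters which arise contain $x_5$ and not $x_3$, so they contribute nothing. For the third, $\chi_\pi(x_1\oplus x_3)=-1$ by (C1). We obtain $u\,m(\phi)=0$, a contradiction.

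\medskip\noindent\emph{Type} (Sp). Here
\[
\tau_o=(x_2\oplus x_4\oplus\dots\oplus x_{2a})\oplus(y_2\oplus y_4\oplus\dots\oplus y_{2b}).
\]
We apply Lemma~\ref{lem:balance} to the relation $\bp(\Th_{\kappa^-}-u\Th_{x_2}-v\Th_{y_2})=0$. By (C1), for $\pi\in\fB$ the character $\chi_\pi$ takes the value $-1$ on $x_2$ and on $y_2$ whenever they occur.

If $a\geq2$, take for $\phi_2$ the complement of $x_2$ in $\phi$. Two of the three parameters have a gap, and we obtain $u\,m(\phi)=0$, a contradiction. The case $b\geq2$ is excluded in the same way.

Suppose that $a=b=1$. By Theorem~\ref{thm:sep}, the sign $\chi_o$ is constant on $\fB$, and so equals $1$. Hence $\chi_\pi(\kappa^-)=-1$ for any $\pi\in\fB$ with parameter $\kappa^-\oplus x_2$ or $\kappa^-\oplus y_2$. Now take $\phi_2$ to have multiplicity space $y_2$, $x_2$ and $\kappa^-$ in turn. Each time one of the three parameters has a repeated constituent and contributes nothing. We find
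\begin{gather*}
m(\kappa^-\oplus y_2)=u\,m(x_2\oplus y_2),\qquad m(\kappa^-\oplus x_2)=v\,m(x_2\oplus y_2),\\
u\,m(\kappa^-\oplus x_2)+v\,m(\kappa^-\oplus y_2)=0.
\end{gather*}
Thus $2uv\,m(x_2\oplus y_2)=0$, again a contradiction.

So $\tau_o$ is $0$, $x_2$ or $y_2$. In the last case $x_2\in\Phi$, by Corollary~\ref{cor:adj} and Lemma~\ref{lem:move}.

\medskip
After treating all the orbits we have a member of the block whose multiplicity spaces are as in Definition~\ref{def:aniso}. It is cuspidal, so by (C1) it has $\chi_o=-1$ when $\tau_o$ is $x_2$, $y_2$ or $\kappa^-\otimes S_2$. It is therefore anisotropic. \qed

\section{The wild local Langlands correspondence}

\begin{theorem}\label{thm:main}
Let $G$ be a quasi-split unitary, symplectic, odd special orthogonal or even orthogonal group over a finite extension of $\QQ_2$. The primitive idempotents of the centre of $\Rep_{\Zb[1/2]}(G)$ are the $e_\omega$, for $\omega\in\Wild(G)$. Thus $\pi\mapsto\omega(\phi_\pi,\chi_\pi)$ induces a bijection from the set of blocks of $G$ to $\Wild(G)$.
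\end{theorem}

\begin{proof}
By Theorem~\ref{thm:sep}, it remains to show that the block of $\pi\in\Irr(G)$ is determined by $\omega(\pi)$.

We claim that $\pi$ is linked to a subquotient of some $\pi_\rho\rtimes\pi_0$ with $\pi_0$ anisotropic, where $\rho$ may be zero. If the block of $\pi$ is cuspidal, this is Theorem~\ref{thm:cusp}. Otherwise the block contains a subquotient of some $\pi_{\rho_1}\rtimes\pi_1$ with $\rho_1\neq0$. The claim holds for $\pi_1$ by induction on $\dim V$, and follows for $\pi$ by Lemma~\ref{lem:ind}.

Two irreducible representations of $\GL_k(F)$ whose parameters have the same restriction to $P$ are linked. Indeed, the blocks of $\GL_k(F)$ are indexed by endo-parameters, for every $p$ \cite{HKSS}, and these correspond to restrictions to $P$ by the ramification theorem \cite[6.1]{BH}. Moreover, replacing a summand of $\rho$ by its image under $*$ does not change the cuspidal support of $\pi_\rho\rtimes\pi_0$. Fix one orbit in each set $\{o,o^*\}$. By Lemma~\ref{lem:ind}, we may assume that $\rho=\bigoplus_o\sigma_o(1)^{\oplus k_o}$, with $o$ running over the chosen orbits.

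By Theorem~\ref{thm:sep} and \eqref{eq:ind}, we have $\omega(\pi)=\omega(\phi_{\pi_0}\oplus\rho\oplus\rho^*,\chi_{\pi_0})$. By Lemma~\ref{lem:kernel}(ii), this determines $\pi_0$, and then the multiplicities $m_o$ determine the $k_o$. So $\omega(\pi)$ determines a Bernstein component contained in the block of $\pi$.
\end{proof}

\begin{corollary}\label{cor:coeff}
For every commutative $\Zb[1/2]$-algebra $C$ there is a decomposition
\[
\Rep_C(G)=\prod_{\omega\in\Wild(G)}e_\omega\Rep_C(G).
\]
It is compatible with change of coefficients, and parabolic induction acts on the index sets by \eqref{eq:ind}. In particular, for $\ell$ odd, two integral irreducible $\Ql$-representations whose reductions share a constituent have the same extended wild parameter.
\end{corollary}

\begin{proof}
Each element of $\Hh_R(G)$ is killed by all but finitely many $e_\omega$, which gives the decomposition. In the proof of Lemma~\ref{lem:ind} we saw that an integral idempotent $e$ acts on $\Ind\Hh_R(M)$ as $\Ind(e_M)$. The same then holds for every smooth $R$-representation of $M$, as it is a quotient of a sum of copies of $\Hh_R(M)$.
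\end{proof}

\begin{corollary}\label{cor:count}
\begin{enumerate}
\item Let $\fw$ be the wild class of a parameter of $G$. Let $t$ be the number of self-dual orbits with $m_o\neq0$, not counting those of type \textup{(O)} with $(m_o,\delta_o)=(2,1)$. Then there are exactly $2^{\max(t-1,0)}$ blocks of wild class $\fw$.
\item A block is cuspidal if and only if its extended wild parameter is anisotropic.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (i) follows from Lemma~\ref{lem:kernel}(i). In (ii), one direction is Theorem~\ref{thm:cusp}. If the block contains a subquotient of $\pi_\rho\rtimes\pi_1$ with $\rho\ne0$, apply Lemma~\ref{lem:kernel}(ii) to $\pi_1$. The anisotropic pair attached to the block then has dimension less than $N$, so its parameter is not anisotropic.
\end{proof}

\begin{remark}\label{rem:SO}
Let $V\neq0$ be quadratic of even dimension. The $\Oo(V)$-invariant integral idempotents of $\fZ(\SO(V))$ are the integral idempotents of $\fZ(\Oo(V))$ which are invariant under twisting by the determinant. Hence the $\Oo(V)$-conjugacy classes of blocks of $\SO(V)$ are in bijection with the orbits on $\Wild(\Oo(V))$ of the involution $(\chi_o)\mapsto((-1)^{\dim\phi_o}\chi_o)$.
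\end{remark}

\begin{thebibliography}{99}

\bibitem{Ar93} J.~Arthur. On elliptic tempered characters. \emph{Acta Math.}, 171:73--138, 1993.

\bibitem{Ar} J.~Arthur. \emph{The endoscopic classification of representations}. Amer. Math. Soc. Colloq. Publ. 61, 2013.

\bibitem{AG1} H.~Atobe and W.~T. Gan. On the local Langlands correspondence and Arthur conjecture for even orthogonal groups. \emph{Represent. Theory}, 21:354--415, 2017.

\bibitem{AG2} H.~Atobe and W.~T. Gan. Local theta correspondence of tempered representations and Langlands parameters. \emph{Invent. Math.}, 210:341--415, 2017.

\bibitem{AGIKMS} H.~Atobe, W.~T. Gan, A.~Ichino, T.~Kaletha, A.~M\'inguez, and S.~W. Shin. Local intertwining relations and co-tempered $A$-parameters of classical groups. arXiv:2410.13504.

\bibitem{BL} A.~Bartels and W.~L\"uck. Algebraic $K$-theory of reductive $p$-adic groups. arXiv:2306.03452.

\bibitem{Be} J.~Bernstein. On the support of Plancherel measure. \emph{J. Geom. Phys.}, 5:663--710, 1988.

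\bibitem{BP} R.~Beuzart-Plessis. Endoscopie et conjecture locale raffin\'ee de Gan--Gross--Prasad pour les groupes unitaires. \emph{Compos. Math.}, 151:1309--1371, 2015.

\bibitem{BHS} C.~Blondel, G.~Henniart, and S.~Stevens. Jordan blocks of cuspidal representations of symplectic groups. \emph{Algebra Number Theory}, 12:2327--2386, 2018.

\bibitem{BrK} A.~Braverman and D.~Kazhdan, with R.~Bezrukavnikov. Bernstein components via the Bernstein center. \emph{Selecta Math.}, 22:2313--2323, 2016.

\bibitem{BH} C.~J. Bushnell and G.~Henniart. To an effective local Langlands correspondence. \emph{Mem. Amer. Math. Soc.}, 231(1087), 2014.

\bibitem{Dat} J.-F. Dat. Quelques propri\'et\'es des idempotents centraux des groupes $p$-adiques. \emph{J. Reine Angew. Math.}, 554:69--103, 2003.

\bibitem{DF} J.-F. Dat and J.~Fintzen. Parametrization and reduction to depth zero of $\Zb[1/p]$-blocks of tame $p$-adic groups. arXiv:2602.12333.

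\bibitem{DHKM} J.-F. Dat, D.~Helm, R.~Kurinczuk, and G.~Moss. Moduli of Langlands parameters. arXiv:2009.06708.

\bibitem{DL} J.-F. Dat and T.~Lanard. Depth zero representations over $\Zb[1/p]$. arXiv:2202.03982.

\bibitem{DH} P.~Deligne and G.~Henniart. Sur la variation, par torsion, des constantes locales d'\'equations fonctionnelles de fonctions $L$. \emph{Invent. Math.}, 64:89--118, 1981.

\bibitem{FS} L.~Fargues and P.~Scholze. Geometrization of the local Langlands correspondence. arXiv:2102.13459.

\bibitem{GGP} W.~T. Gan, B.~H. Gross, and D.~Prasad. Symplectic local root numbers, central critical $L$-values, and restriction problems in the representation theory of classical groups. \emph{Ast\'erisque}, 346:1--109, 2012.

\bibitem{HD} C.~Halleck-Dub\'e. The weighted fundamental lemma for non-split groups. arXiv:2611.26750.

\bibitem{HC} Harish-Chandra. \emph{Admissible invariant distributions on reductive $p$-adic groups}. Univ. Lecture Ser. 16, Amer. Math. Soc., 1999.

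\bibitem{HKSS} D.~Helm, R.~Kurinczuk, D.~Skodlerack, and S.~Stevens. Block decompositions for $p$-adic classical groups and their inner forms. arXiv:2405.13713.

\bibitem{HM} D.~Helm and G.~Moss. Converse theorems and the local Langlands correspondence in families. \emph{Invent. Math.}, 214:999--1022, 2018.

\bibitem{Ka} D.~Kazhdan. Cuspidal geometry of $p$-adic groups. \emph{J. Analyse Math.}, 47:1--36, 1986.

\bibitem{KR} R.~E. Kottwitz and J.~D. Rogawski. The distributions in the invariant trace formula are supported on characters. \emph{Canad. J. Math.}, 52:804--814, 2000.

\bibitem{Ku} S.~S. Kudla. On the local theta-correspondence. \emph{Invent. Math.}, 83:229--255, 1986.

\bibitem{KSS} R.~Kurinczuk, D.~Skodlerack, and S.~Stevens. Endo-parameters for $p$-adic classical groups. \emph{Invent. Math.}, 223:597--723, 2021.

\bibitem{MS} A.~M\'inguez and V.~S\'echerre. Repr\'esentations lisses modulo $\ell$ de $\GL_m(D)$. \emph{Duke Math. J.}, 163:795--887, 2014.

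\bibitem{Moe} C.~M\oe glin. Paquets stables des s\'eries discr\`etes accessibles par endoscopie tordue; leur param\`etre de Langlands. \emph{Contemp. Math.}, 614:295--336, 2014.

\bibitem{MW} C.~M\oe glin and J.-L. Waldspurger. La formule des traces locale tordue. \emph{Mem. Amer. Math. Soc.}, 251(1198), 2018.

\bibitem{Mok} C.~P. Mok. Endoscopic classification of representations of quasi-split unitary groups. \emph{Mem. Amer. Math. Soc.}, 235(1108), 2015.

\bibitem{Nie} S.~Nie. Types for reductive $p$-adic groups. arXiv:2612.43284.

\bibitem{Os} M.~Osima. Notes on blocks of group characters. \emph{Math. J. Okayama Univ.}, 4:175--188, 1955.

\bibitem{Ro} G.~R. Robinson. Group algebras over semi-local rings. \emph{J. Algebra}, 117:409--418, 1988.

\bibitem{SW} X.~Shen and P.~Wu. On $p$-adic uniformization of Shimura varieties. arXiv:2611.40550.

\bibitem{Vi96} M.-F. Vign\'eras. \emph{Repr\'esentations $l$-modulaires d'un groupe r\'eductif $p$-adique avec $l\neq p$}. Progr. Math. 137, Birkh\"auser, 1996.

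\bibitem{Vi98} M.-F. Vign\'eras. Induced $R$-representations of $p$-adic reductive groups. \emph{Selecta Math.}, 4:549--623, 1998.

\bibitem{Vi01} M.-F. Vign\'eras. Correspondance de Langlands semi-simple pour $\GL(n,F)$ modulo $\ell\neq p$. \emph{Invent. Math.}, 144:177--223, 2001.

\bibitem{Wa} J.-L. Waldspurger. La conjecture locale de Gross--Prasad pour les repr\'esentations temp\'er\'ees des groupes sp\'eciaux orthogonaux. \emph{Ast\'erisque}, 347:103--165, 2012.

\bibitem{Xu} B.~Xu. On the cuspidal support of discrete series for $p$-adic quasisplit $\Sp(N)$ and $\SO(N)$. \emph{Manuscripta Math.}, 154:441--502, 2017.

\bibitem{Ze} A.~V. Zelevinsky. Induced representations of reductive $p$-adic groups II. \emph{Ann. Sci. \'Ecole Norm. Sup.}, 13:165--210, 1980.

\end{thebibliography}
\end{document}
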